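\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\hh}{\mathsf h}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
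\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Poisson desingularizations]{Poisson desingularizations of intersections of conjugacy class closures and Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semi-simple group. Evens and Lu obtained Poisson desingularizations of the varieties $\ol C\cap BwB_-$ for $G$ simply connected and $C$ a regular conjugacy class. For an arbitrary class $C$ and an arbitrary Bruhat cell $BwB_-$, we give a necessary and sufficient condition for such a desingularization to exist, and we classify the projective ones by chambers of a hyperplane arrangement. The condition depends on $w$. When it fails for a simply connected $G$, no smooth Poisson variety has a proper birational Poisson map onto $\ol C\cap BwB_-$. The desingularization of Evens and Lu turns out to be unique.
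\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex semi-simple group with opposite Borel subgroups $B$ and $B_-$, maximal torus $H=B\cap B_-$ and Weyl group $W$. The dual of the standard Poisson Lie group covers the big cell $BB_-$, and its bracket gives rise to a Poisson structure $\pi$ on all of $G$. Evens and Lu \cite{EL} identified the $H$-orbits of symplectic leaves of $\pi$ with the nonempty sets $C\cap BwB_-$, for $C$ a conjugacy class and $w\in W$. By Chan, Lu and To \cite{CLT}, this set is nonempty exactly when $w\le m_C$, where $Bm_CB$ is the cell meeting $C$ in a dense subset.

The main theorem of \cite{EL} concerns a regular class $C$ in a simply connected group, so that $\ol C$ is a Steinberg fiber. It says that the Grothendieck resolution restricts to an $H$-equivariant Poisson desingularization of $\ol C\cap BwB_-$. This is a resolution carrying a Poisson structure of constant rank whose leaves are permuted transitively by $H$. The Grothendieck resolution and its parabolic versions have since been studied by groupoid and quasi-Poisson methods \cite{LG,Ba,CM}. In the Lie algebra, Fu \cite{F1} determined which nilpotent orbit closures have projective symplectic resolutions, and Namikawa \cite{N2}, Fu \cite{F3} and Losev \cite{Lo} constructed their $\Q$-factorial terminalizations by birational induction. Ambrosio \cite{Am} carried birational induction over to conjugacy classes, and Yamagishi \cite{Ya} classified the projective crepant resolutions of Slodowy slices in type $A$. To our knowledge, the existence and classification problems for $\ol C\cap BwB_-$ have remained open. We solve them here for all $C$ and $w$.

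Let $w\le m_C$, and let $V_{C,w}$ be the normalization of $\ol C\cap BwB_-$. Assume first that $G$ is simply connected. Write an element of $C$ in Jordan form as $s\exp(e)$, and let $M$ be the centralizer of $s$. The orbit of $e$ is birationally induced from a nilpotent orbit of a Levi subgroup $L\subset M$ whose normalized closure $N_0$ is $\Q$-factorial and terminal. Inducing the orbits that lie under singular points of $N_0$ produces a finite set $\cE(C)$ of conjugacy classes of $G$ (see \S\ref{sub-models}). Our main result, Theorem \ref{th-existence}, is that the following are equivalent:

1) $V_{C,w}$ has an $H$-equivariant Poisson desingularization;

2) some smooth Poisson variety has a proper birational Poisson map onto $\ol C\cap BwB_-$;

3) the same is true for the closure of $C\cap BwB_-$ in $G$;

4) $w\not\le m_E$ for every $E\in\cE(C)$.

\noindent
For a regular class $\cE(C)$ is empty, which is the case treated in \cite{EL}.

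Each parabolic subgroup $P\subset M$ with Levi factor $L$ defines a variety $X_{P,w}$ over $V_{C,w}$. We show in Theorems \ref{th-terminal}, \ref{th-classification} and \ref{th-isogeny} that

a) for all $C$ and $w$, the variety $X_{P,w}$ is a $\Q$-factorial terminalization of $V_{C,w}$ whose smooth locus is one $H$-orbit of symplectic leaves;

b) when 4) holds, the projective Poisson desingularizations of $V_{C,w}$ are exactly the $X_{P,w}$, and they are counted by chambers of an explicit arrangement;

c) if $G$ is not simply connected, projective Poisson desingularizations are governed by 4) together with one further linear condition.

\noindent
In particular, the desingularization of Evens and Lu is unique, and its analog exists for every isogeny type. For $SL_n$ we count the desingularizations, and for unipotent classes of $Sp_{2n}$ we turn 4) into a parity condition on the Jordan type. The cell matters: for the class of type $(4,1,1)$ in $Sp_6$, the variety $V_{C,1}$ has no Poisson desingularization, while the singular variety $V_{C,w_0}$ has one.

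In \S\ref{sec-cells} we show that, up to a factor of affine space, $V_{C,w}$ is an open subset of the normalization of $\ol C$. In \S\ref{sec-crepant} we show that Poisson desingularizations of $V_{C,w}$ are crepant, although $\pi$ is usually degenerate there. Existence is treated in \S\ref{sec-existence} and classification in \S\ref{sec-classification}. The Appendix contains the results on open subsets of nilpotent orbit closures that we need. It adapts Namikawa's deformation and wall-crossing methods \cite{N1,N3}.

Varieties in \cite{EL} are quasi-projective, so b) accounts for all desingularizations in the sense of that paper. Non-projective symplectic resolutions do occur for other singularities \cite{KS}. They are allowed in 1)--3), but we do not classify them. Nor do we consider the birational parametrizations of \cite[\S5]{EL}.

\subsection{Notation}
Varieties are complex and separated, but need not be quasi-projective. A \emph{model} of an irreducible variety $V$ is a proper birational morphism $X\to V$, taken up to isomorphism over $V$. If $V$ is Poisson, a \emph{smooth Poisson model} is a smooth model to which the bracket extends. Following \cite[Definition 4.9]{EL}, it is a \emph{Poisson desingularization} if it is an isomorphism over the smooth locus and its bracket has constant rank. It is \emph{$H$-equivariant} if the action of $H$ lifts and is transitive on the set of leaves.

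A \emph{terminalization} of a variety with canonical Gorenstein singularities is a normal, $\Q$-factorial, terminal, crepant model. We use two standard facts.

(T1) Any two terminalizations are isomorphic in codimension one.

(T2) A model of a normal $\Q$-factorial variety that contracts no divisor is an isomorphism.

The unipotent radical of $B$ is $U$. The group $G$ is simply connected from now on, and its quotients are treated in \S\ref{sub-isogeny}.

\section{Intersections with Bruhat cells}\label{sec-cells}

\subsection{The Poisson structure $\pi$}
Let $G\times G$ act on $G$ by $(g_1,g_2)\cdot g=g_1gg_2^{-1}$. Take a basis $\{x_j\}$ of the diagonal subalgebra and the dual basis $\{\xi_j\}$ of the complement $\mathfrak g^*_{\rm st}\subset\mathfrak b\oplus\mathfrak b_-$ in the standard Manin triple. Use the same letters for the vector fields they generate. Then $\pi=\frac12\sum\xi_j\wedge x_j$ \cite[\S2.2]{EL}. The tensor $\sum(\xi_j\otimes x_j+x_j\otimes\xi_j)$ vanishes on $G$, being the difference of the right and left translates of the Casimir tensor. Hence
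\begin{equation}\label{eq-bracket}
\{\varphi,f\}=\sum_j\xi_j(\varphi)\,x_j(f).
\end{equation}

Put $T=H/\{hw(h):h\in H\}$, and let $\phi:BwB_-\to T$ send $uh\dot wu_-$ to the class of $h$, for unipotent $u\in B$ and $u_-\in B_-$. Conjugation by $h\in H$ multiplies $\phi$ by $h^2$, so $H$ acts transitively on $T$. The following is taken from \cite[Propositions 2.10, 2.12 and Lemma 2.13]{EL} and \cite[\S2.1]{CLT}.

\begin{proposition}\label{pr-known}
1) Conjugation is a Poisson action of the standard Poisson Lie group $(G,\pi_G)$ on $(G,\pi)$, and $H$ preserves $\pi$.

2) The symplectic leaves in $C\cap BwB_-$ are the connected components of the fibers of $\phi$ on this set.

3) $C$ meets $BwB_-$ if and only if $w\le m_C$, and $m_E\le m_C$ for every class $E\subset\ol C$.
\end{proposition}

Since $\ol{BwB_-}=\bigcup_{v\ge w}BvB_-$, the condition $w\le m_C$ is also equivalent to $\ol C\cap\ol{BwB_-}\ne\emptyset$.

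\subsection{A product lemma}
The next lemma is a variant of the local product decomposition of Kazhdan and Lusztig \cite{KL}. It sharpens the transversality used in \cite{EL}.

\begin{lemma}\label{le-product}
Let $Y$ and $Z$ be $U$-varieties with equivariant morphisms $\mu:Y\to G$ and $\zeta:Z\to G/B_-$, where $U$ acts on $G$ by conjugation. Let $Y\times_{G/B_-}Z$ be defined by the equation $\mu(y)B_-=\zeta(z)$. Then
\[
U\times(Y\times_{G/B_-}Z)\longrightarrow Y\times Z,\qquad(u,y,z)\longmapsto(uy,uz),
\]
is an open embedding.
\end{lemma}

\begin{proof}
If $\mu(y)B_-=\zeta(z)$, then $\mu(uy)^{-1}\zeta(uz)=uB_-$. Conversely, the condition $\mu(y')^{-1}\zeta(z')\in UB_-/B_-\cong U$ is open in $Y\times Z$. It determines an element $u$, and $(y',z')\mapsto(u,u^{-1}y',u^{-1}z')$ is the inverse morphism.
\end{proof}

Write $Y_w=\mu^{-1}(BwB_-)$, and let $Z_w$ be the affine space $BwB_-/B_-$. By the lemma, $U\times Y_w$ is open in $Y\times Z_w$.

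\subsection{The varieties $V_{C,w}$}\label{sub-V}
Fix $C$ and $w\le m_C$. Let $s\exp(e)\in C$ be in Jordan form. The centralizer $M$ of $s$ is connected because $G$ is simply connected. Let $\cO\subset\fm$ be the orbit of $e$, and let $N$ be the normalization of $\ol\cO$. It has canonical Gorenstein singularities \cite{Pa}. Jordan decomposition identifies $\ol C$ with $G\times_M\ol\cO$, so the normalization of $\ol C$ is $G\times_MN$. Put
\[
V=V_{C,w}=(G\times_MN)_w,\qquad V^0=C\cap BwB_-\subset V.
\]

Let $R=G\times Z_w$. Let $S\subset N\times R$ be the preimage of the open subset $U\times V$ of $(G\times_MN)\times Z_w$. For any model $Y\to N$, write $Y^S$ for the preimage of $S$ in $Y\times R$. Lemma \ref{le-product} gives the following.

\begin{proposition}\label{pr-S}
The map $S\to V$ is smooth and surjective, and
\[
(G\times_MY)_w\times_VS=Y^S
\]
for every $M$-equivariant model $Y\to N$. A point of $N$ lying over $y\in\ol\cO$ is in the image of $S$ if and only if the class of $s\exp(y)$ meets $BwB_-$.
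\end{proposition}

Thus $V$ is irreducible, has canonical Gorenstein singularities, and is the normalization of $\ol C\cap BwB_-$. The complement of $V^0$ has codimension at least two, so $\pi$ extends to $V$. Two models of $V$ coincide if their pullbacks to $S$ do, by faithfully flat descent applied to the graph of the birational map between them.

\section{Poisson models and crepant models}\label{sec-crepant}

Choose a subtorus $T'\subset H$ mapping isogenously onto $T$, and let $\tau$ be an invariant volume form on it. Let $\Sigma$ be the fiber of $\phi:V\to T$ over $1$. The action map
\[
V'=T'\times\Sigma\longrightarrow V
\]
is finite, \'etale and surjective, being a base change of an isogeny. Hence $\Sigma$, which may be disconnected, has canonical Gorenstein singularities. By Proposition \ref{pr-known}, $\Sigma^0=\Sigma\cap V^0$ has a symplectic form $\omega$, and $\pi$ pulls back to $0\oplus\omega^{-1}$. Put $2k=\dim\Sigma$. As $\Sigma\setminus\Sigma^0$ has codimension at least two, $\tau\wedge\omega^k$ generates the canonical sheaf of $V'$.

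\begin{proposition}\label{pr-crepant-poisson}
Let $X\to V$ be a normal crepant model to which the action of $H$ lifts. Then $\pi$ extends to $X$, and the smooth locus of $X$ is a single $H$-orbit of symplectic leaves.
\end{proposition}

\begin{proof}
The pullback of $X$ to $V'$ is $T'\times\Sigma_X$, with $\Sigma_X$ crepant over $\Sigma$. On a variety with canonical singularities, a form defined off a subset of codimension two extends to every resolution \cite[Theorem 1.4]{GKKP}. So $\omega$ is regular on the smooth locus of $\Sigma_X$, and $\omega^k$ has no zeros there by crepancy. Therefore $\pi$ extends to the smooth locus of $X$, and to $X$ by normality. Its leaves in the smooth locus are the components of the fibers over $T$. The $H$-orbits of these leaves are open and the smooth locus is connected, so there is only one.
\end{proof}

For symplectic varieties the converse is due to Fu \cite{F2}. Here the discrepancy might a priori be concentrated in fibers of $\phi$, and we must exclude this.

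\begin{proposition}\label{pr-poisson-crepant}
Let $f:X\to V$ be a smooth Poisson model.

1) The bracket on $X$ has constant rank.

2) $f$ is crepant over $\phi^{-1}(T^\circ)$ for some dense open $T^\circ\subset T$.

3) If $f$ is an isomorphism over $V^0$, then $f$ is crepant.
\end{proposition}

\begin{proof}
Pull $f$ back to $(p,q):X'\to T'\times\Sigma$, and let $\pi'$ be the bivector on $X'$. Choose a resolution $\Sigma'\to\Sigma$. The form $\omega^k$ is regular on $\Sigma'$, and $q$ lifts to a map $q':X'\dashrightarrow\Sigma'$ defined in codimension one. So $\Omega=q'^*\omega^k$ is regular on $X'$. Its pairing with $(\pi')^k$ is a nonzero constant on a dense open set, hence everywhere. It follows that $\pi'$ has rank $2k$ everywhere, which proves 1), and that $\Omega$ is a volume form on each leaf.

Take local analytic coordinates $(x,y)$ in which the leaves are given by $y=\mathrm{const}$. The map $p$ is constant on leaves, so $p^*\tau=J(y)\,dy$, where $J$ is the Jacobian of $p$ in the variables $y$. Then $p^*\tau\wedge\Omega$ is $J(y)$ times a volume form. Thus the discrepancy divisor is supported on the critical locus of $p$, and each of its components $D$ is a union of leaves. Generic smoothness of $p$ gives 2).

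In case 3), such a $D$ is mapped by $q$ into $\Sigma\setminus\Sigma^0$. So $q'$ maps a dense open subset of $D$ into a variety of dimension less than $2k$, and $\Omega$ restricts to zero on $D$. This is impossible, since $D$ contains leaves.
\end{proof}

\section{Existence of Poisson desingularizations}\label{sec-existence}

\subsection{The varieties $X_{P,w}$}\label{sub-models}
Let $L\subset M$ be a Levi subgroup, let $\cO_0\subset\fl$ be a nilpotent orbit, and let $N_0$ be the normalization of $\ol{\cO_0}$. For a parabolic subgroup $P\subset M$ with Levi factor $L$ and nilradical $\fn_P$, put
\[
Y_P=M\times_P(N_0\times\fn_P).
\]
Here $N_0\times\fn_P$ stands for the normalization of $\ol{\cO_0}+\fn_P$. The map $Y_P\to\fm$ is projective and generically finite onto the closure of the induced orbit $\Ind\cO_0$, which does not depend on $P$ \cite{LS}.

\begin{theorem}[\cite{N2,F3}; see also {\cite[\S4]{Lo}}]\label{th-datum}
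One can choose $L$, $\cO_0$ and $P$ so that $N_0$ is terminal with finite class group and $Y_P$ maps birationally onto $\ol\cO$. Whenever the latter holds, $Y_P\to N$ is crepant.
\end{theorem}

Fix such a pair $(L,\cO_0)$, where $L=M$ is allowed. By Lemma \ref{le-family}, $Y_P$ and $Y_P^S$ are then terminalizations for every $P$ with Levi factor $L$. Set
\[
X_P=G\times_MY_P,\qquad X_{P,w}=(X_P)_w.
\]
For a nilpotent orbit $\cO'$ of a Levi subgroup of $M$, let $C(\cO')$ be the conjugacy class of $G$ containing $s\exp(\Ind\cO')$. Define
\[
\cE(C)=\{C(\cO'):\ \cO'\text{ lies in the image of }\Sing N_0\to\fl\}.
\]
The condition that concerns us is
\begin{equation}\label{eq-star}
w\not\le m_E\quad\text{for every }E\in\cE(C).
\end{equation}

\begin{theorem}\label{th-terminal}
For every $C$ and every $w\le m_C$, the map $X_{P,w}\to V_{C,w}$ is a projective terminalization. It is Poisson, commutes with $H$, and is an isomorphism over the smooth locus of $V_{C,w}$. The smooth locus of $X_{P,w}$ is a single $H$-orbit of symplectic leaves. It is all of $X_{P,w}$ if and only if \eqref{eq-star} holds.
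\end{theorem}

\begin{proof}
The map is projective, and its pullback to $S$ is the terminalization $Y_P^S$. So it is a terminalization. By (T1) and (T2) it is an isomorphism over the smooth locus, and Proposition \ref{pr-crepant-poisson} gives the Poisson assertions.

We have $\Sing Y_P=M\times_P(\Sing N_0\times\fn_P)$. Hence the image of $\Sing X_P$ in $G$ is the union of the $\ol E$ for $E\in\cE(C)$. By Lemma \ref{le-product}, $\Sing X_{P,w}=(\Sing X_P)_w$. This is empty exactly when \eqref{eq-star} holds, by Proposition \ref{pr-known}.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th-existence}
For any conjugacy class $C$ and any $w\le m_C$, the following are equivalent:

1) $V_{C,w}$ has an $H$-equivariant Poisson desingularization;

2) $\ol C\cap BwB_-$ has a smooth Poisson model;

3) the closure of $C\cap BwB_-$ in $G$ has a smooth Poisson model;

4) condition \eqref{eq-star} holds.

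\noindent
When they hold, the models can be chosen projective.
\end{theorem}

\begin{proof}
Theorem \ref{th-terminal} gives 4)$\Rightarrow$1), and each of 1) and 3) implies 2).

\emph{2)$\Rightarrow$4).} The model factors through $V$. By Proposition \ref{pr-poisson-crepant}, it is crepant over some $V^\circ=\phi^{-1}(T^\circ)$. Its pullback is a smooth terminalization of the preimage of $V^\circ$ in $S$. By Proposition \ref{pr-smooth} in the Appendix, $X_{P,w}$ is smooth over $V^\circ$. But $\Sing X_{P,w}$ is $H$-stable and $H$ is transitive on $T$. So $X_{P,w}$ is smooth, and \eqref{eq-star} holds.

\emph{4)$\Rightarrow$3).} We first check that $\pi$ extends from $C$ to the smooth locus $X_P^{\rm sm}$. The action on $C$ is Poisson, so for $g\in G$ the difference $g_*\pi-\pi$ is a linear combination of wedge products of the fields $x_j$. The polar locus of $\pi$ in $X_P^{\rm sm}$ is therefore $G$-stable. It does not meet $X_{P,1}$, by Theorem \ref{th-terminal}, and every $G$-orbit meets $X_{P,1}$. So it is empty.

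The projection $(G,\pi)\to G/B_-$ is Poisson for the standard structure on the flag variety. Indeed, in the explicit formula for $\pi$ in \cite[\S2.2]{EL}, only the terms $E_\alpha^R\wedge E_{-\alpha}^R$ act nontrivially on right $B_-$-invariant functions. Let $Z\to\ol{Z_w}$ be a Bott--Samelson resolution. It is $B$-equivariant, and it is Poisson for the standard structure on $Z$ \cite{ElL}. Put
\[
\widehat X=X_P\times_{G/B_-}Z.
\]
By \eqref{eq-star}, the image of $\Sing X_P$ misses $\ol{BwB_-}$, so $\widehat X$ maps into $X_P^{\rm sm}$. By Lemma \ref{le-product}, $\widehat X$ is smooth and irreducible. It contains $V^0$ as an open subset and is projective over $G$, so it is a model of the closure of $V^0$.

Locally, the functions on $\widehat X$ are generated by functions $f$ from $X_P^{\rm sm}$ and $\varphi$ from $Z$. Brackets of two functions of the same kind are regular by the preceding paragraphs. For a mixed bracket we use \eqref{eq-bracket} on $V^0$. The function $x_j(f)$ is regular because $G$ acts on $X_P^{\rm sm}$. The function $\xi_j(\varphi)$ is regular because $\xi_j$ acts on $G/B_-$ through its component in $\mathfrak b$, and $B$ acts on $Z$. Thus $\pi$ extends to $\widehat X$.
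\end{proof}

\begin{remark}
If $\cO_0\ne0$, the vertex of $N_0$ is singular. Otherwise the Kirillov--Kostant bracket would be nondegenerate there, whereas it has degree $-1$ and so vanishes there. For $w=1$, condition \eqref{eq-star} therefore says that $\cO_0=0$, in agreement with Fu's theorem \cite{F1}.
\end{remark}

\section{Classification of Poisson desingularizations}\label{sec-classification}

\subsection{Chambers}\label{sub-chambers}
Let $\fa$ be the real span of the character group of $L$. The coroots of $M$ outside $L$ define a finite set of hyperplanes in $\fa$. Its chambers $\cC_P$ correspond to the parabolic subgroups $P$ with Levi factor $L$. A character $\chi$ defines a line bundle $\cL_\chi$ on each $M/P$, and we choose signs so that it is ample exactly when $\chi\in\cC_P$. The same symbol denotes its pullbacks.

Each hyperplane $\hh$ corresponds to a Levi subgroup $L_\hh\supset L$ of semi-simple rank one more. Choose one of the two parabolic subgroups of $L_\hh$ with Levi factor $L$, and form $Y_\hh\to\fl_\hh$ as in \S\ref{sub-models}. Let $K$ run over the irreducible components of the union of the curves contracted by this map. Let $\cO_K$ be the dense orbit in the image of $K$. We call $\hh$ \emph{active} if
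\[
w\le m_{C(\cO_K)}
\]
for some $K$, and \emph{divisorial} if this holds for some $K$ of codimension one in $Y_\hh$. Both notions depend on $w$.

Suppose $\hh$ is a wall of $\cC_P$, and let $Q=L_\hh P$. Let $\Ex^S(P,\hh)\subset Y_P^S$ be the union of the curves contracted by the map to $S\times M/Q$.

\begin{lemma}\label{le-active}
The set $\Ex^S(P,\hh)$ is nonempty if and only if $\hh$ is active, and it contains a divisor if and only if $\hh$ is divisorial. Neither property depends on the choice made in forming $Y_\hh$.
\end{lemma}

\begin{proof}
Form $Y_\hh$ from $P\cap L_\hh$. Then $Y_P=M\times_Q(Y_\hh\times\fn_Q)$, and the curves contracted by $Y_P\to N\times M/Q$ fill out the sets $M\times_Q(K\times\fn_Q)$. Such a set has the same codimension as $K$ and maps onto $\ol{\Ind\cO_K}$. By Proposition \ref{pr-S}, it contributes to $\Ex^S(P,\hh)$ exactly when $w\le m_{C(\cO_K)}$. Lemma \ref{le-wall} shows that the two sides of $\hh$ give the same answers.
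\end{proof}

Fix a chamber $\cD$ of the arrangement of divisorial hyperplanes. By an \emph{active chamber} we mean a chamber of the arrangement of active hyperplanes.

\begin{theorem}\label{th-classification}
Assume \eqref{eq-star}. Then $\cC_P\mapsto X_{P,w}$ induces a bijection from the active chambers contained in $\cD$ to the projective Poisson desingularizations of $V_{C,w}$. In particular, all of these are $H$-equivariant. If $\cD$ contains just one active chamber, then $V_{C,w}$ has just one Poisson desingularization, projective or not.
\end{theorem}

\begin{proof}
Fix $P_0$ with $\cC_{P_0}\subset\cD$. By Lemma \ref{le-active} and the convexity of $\cD$, the groups linked to $P_0$ in the sense of \S\ref{sub-wall} are those with $\cC_P\subset\cD$. By Lemma \ref{le-wall}, crossing an inactive wall does not change $Y_P^S$, and hence does not change $X_{P,w}$. So the map is well defined.

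Let $X$ be a Poisson desingularization. By Proposition \ref{pr-poisson-crepant}, $X\times_VS$ is a terminalization of $S$. If $X$ is projective, Proposition \ref{pr-charts} identifies $X\times_VS$ with some $Y_P^S$ such that $\cC_P\subset\cD$. Hence $X=X_{P,w}$, and the map is surjective. For arbitrary $X$, the same proposition covers $X\times_VS$ by open subsets of these $Y_P^S$. If they all coincide, then $X\times_VS\to Y_{P_0}^S$ is a proper birational local isomorphism. This proves the last assertion.

Now let $\cC_P$ and $\cC_{P'}$ lie in different active chambers in $\cD$. Some wall $\hh$ of the first active chamber separates it from $\cC_{P'}$. After crossing inactive walls, we may assume that $\hh$ is a wall of $\cC_P$. For $\chi\in\cC_{P'}$, the bundle $\cL_\chi$ is ample on $Y_{P'}^S$ and negative on the curves in $\Ex^S(P,\hh)\ne\emptyset$. As $P$ and $P'$ are linked, an isomorphism of the two models would preserve $\cL_\chi$. So the models are distinct.
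\end{proof}

\begin{corollary}\label{co-regular}
For a regular class $C$, the Poisson desingularization of $\ol C\cap BwB_-$ constructed in \cite{EL} is the only one.
\end{corollary}

\begin{proof}
Here $L$ is a maximal torus and $\cO_0=0$. Every $Y_\hh$ is $T^*\PP^1$, with $K$ its zero section. So every active hyperplane is divisorial.
\end{proof}

\subsection{The groups $SL_n$ and $Sp_{2n}$}
In $S_n$, put $m_k=(1,n)(2,n-1)\cdots(k,n+1-k)$ for $0\le k\le n/2$. Let $r(w)$ be the least $k$ with $w\le m_k$. By \cite[\S4]{CLT}, a class $C\subset SL_n$ has $m_C=m_k$, where $k$ is the minimum of $\lfloor n/2\rfloor$ and the ranks of $g-c$ for $g\in C$ and $c\in\mathbb C$. So $C$ meets $BwB_-$ if and only if it has at most $n-r(w)$ Jordan blocks for each eigenvalue.

\begin{corollary}
Let $C\subset SL_n$ have Jordan type $\lambda^c$ at the eigenvalue $c$, and let $w\le m_C$. Put $a_{c,d}=\lambda^c_d-\lambda^c_{d+1}$. The number of projective Poisson desingularizations of $V_{C,w}$ is
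\[
\prod_c\frac{\bigl(\sum_{d<n-r(w)}a_{c,d}\bigr)!}{\prod_{d<n-r(w)}a_{c,d}!}.
\]
\end{corollary}

\begin{proof}
Take $\cO_0=0$, and take the block sizes of $L$ to be the column lengths of the $\lambda^c$. The length $d$ occurs $a_{c,d}$ times in $\lambda^c$. Hyperplanes correspond to pairs of columns of one $\lambda^c$, of lengths $a\ge b$, and $Y_\hh=T^*\mathrm{Gr}(b,a+b)$. The only $K$ is the locus where the nilpotent matrix has rank less than $b$. It has codimension $a-b+1$, and $C(\cO_K)$ is obtained by replacing the two columns by columns of lengths $a+1$ and $b-1$. So $\hh$ is active when $a<n-r(w)$, and divisorial when in addition $a=b$. The active chambers in $\cD$ are thus the orderings of the columns of length less than $n-r(w)$ in each $\lambda^c$, with the order among equal columns prescribed.
\end{proof}

Embed $Sp_{2n}$ in $SL_{2n}$ by an antidiagonal form. Then $W\subset S_{2n}$ contains the elements $m_k$ and inherits the Bruhat order, so $r(w)$ is defined.

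\begin{corollary}\label{co-sp}
Let $C\subset Sp_{2n}$ be unipotent of Jordan type $\lambda$, and let $w\le m_C$. Then $V_{C,w}$ has a Poisson desingularization if and only if $\lambda_d-\lambda_{d+1}$ is odd for at most one $d<2n-r(w)$.
\end{corollary}

\begin{proof}
Let $E$ be a unipotent class with $p$ Jordan blocks, and put $k=\min(2n-p,n)$. Comparison with $SL_{2n}$ gives $m_E\le m_k$. On the other hand, $\ol E$ contains the class of type $(2^k,1^{2n-2k})$. That class meets $Bm_kB$ in a product of $k$ commuting negative long root elements. So $m_E=m_k$, and $w\le m_E$ means that $p\le q:=2n-r(w)$.

Let $d_1>\dots>d_j$ be the integers $d$ for which $\lambda_d-\lambda_{d+1}$ is odd, and let $\lambda^0$ be the partition with these column lengths. Then $\lambda$ is obtained from $\lambda^0$ by adding pairs of equal columns, say of lengths $k_i$. Note that $d_1\le q$ and $k_i\le q$. By \cite[(1.4.3), (1.5)]{N2}, we may take $L=\prod GL_{k_i}\times Sp_{|\lambda^0|}$ and $\cO_0$ of type $\lambda^0$. The generic singularities along the boundary of $\cO_0$ are those of minimal nilpotent orbits \cite{KP}, \cite[(1.3.2)]{N2}. So $\Sing N_0$ maps onto the whole boundary.

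An orbit is induced by adding the pairs of columns and taking symplectic collapses \cite[\S7.3]{CoM}. A collapse moves boxes between nonzero rows and does not change the number of rows. Hence \eqref{eq-star} says that every orbit in the boundary of $\cO_0$ has more than $q$ Jordan blocks.

If $j\le1$, the boundary is empty. If $j=2$, the least number of blocks on the boundary is $d_1+1$, so \eqref{eq-star} holds exactly when $d_1=q$. If $j\ge3$, the partition of $|\lambda^0|$ into $d_1$ parts differing by at most one is symplectic and lies in the boundary, so \eqref{eq-star} fails.
\end{proof}

\begin{example}
Let $\lambda=(4,1,1)$ in $Sp_6$. The odd differences occur at $d=1$ and $d=3$. So $V_{C,w}$ has a Poisson desingularization exactly when $r(w)=3$, for instance when $w=w_0$. For these $w$, the variety $V_{C,w}$ is singular, since it meets the class of type $(2,2,2)$, along which $\ol C$ has an $A_1$ singularity \cite{KP}.
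\end{example}

\subsection{Groups that are not simply connected}\label{sub-isogeny}
Consider the quotient of $G$ by a central subgroup, and let $A$ be the stabilizer of $C$ in that subgroup. Then $A$ acts freely on $V$. The normalized closure of the image of $C$ meets the Bruhat cell of $w$ in $V/A$.

Let $\Gamma$ be the group of all $x\in G$ such that $xsx^{-1}\in As$ and $x$ preserves $\cO$, $L$, $\cO_0$ and $\cD$. It acts on $\fa$ through a finite group.

\begin{theorem}\label{th-isogeny}
The variety $V/A$ has a projective Poisson desingularization if and only if \eqref{eq-star} holds and no active hyperplane contains $\fa^\Gamma$. In that case, its projective Poisson desingularizations are the quotients $X_{P,w}/A$ given by the active chambers in $\cD$ that meet $\fa^\Gamma$. All are $H$-equivariant. For a regular class there is exactly one.
\end{theorem}

\begin{proof}
The desingularizations in question are the quotients of those of $V$ to which the action of $A$ lifts. So we may assume \eqref{eq-star}. Each $z\in A$ can be written as $xsx^{-1}s^{-1}$ with $x$ preserving $\cO$, and then $z$ acts on $G\times_MN$ by $[g,n]\mapsto[gx,x^{-1}n]$. If $x$ also preserves $L$ and $\cO_0$, then $z$ carries $X_{P,w}$ to $X_{x^{-1}Px,w}$. In that case $x$ permutes the active hyperplanes and the divisorial ones, because $m_{zE}=m_E$ for all $E$.

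We claim that $x$ can be chosen in $\Gamma$. Let $\cC_{P_0}\subset\cD$. The data $xP_0x^{-1}$ and $\Ad_x\cO_0$ define a projective terminalization of $N$. Apply Proposition \ref{pr-charts} over $N$ itself. It identifies this terminalization with some $Y_P$, where $P$ is reached from $P_0$ by crossing walls that contract no divisor of the whole model. Such walls are not divisorial, so $\cC_P\subset\cD$.

The identification commutes with $M$ and with scaling. Scaling retracts each model onto its fiber over $0$, and this retraction is the bundle map to the flag variety. So after multiplying $x$ by an element of $M$, we have $xP_0x^{-1}=P$ and $xLx^{-1}=L$. Comparing the fibers of the bundle maps gives $\Ad_x\cO_0=\cO_0$. Since $x$ takes $\cC_{P_0}$ to $\cC_P$, it preserves $\cD$. This proves the claim.

By Theorem \ref{th-classification}, $A$ lifts to $X_{P,w}$ exactly when the corresponding active chamber is $\Gamma$-stable. By convexity, this means that the chamber meets $\fa^\Gamma$. The set $\cD\cap\fa^\Gamma$ is nonempty and open in $\fa^\Gamma$. So such a chamber exists exactly when no active hyperplane contains $\fa^\Gamma$. For a regular class, $\cD$ is itself an active chamber.
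\end{proof}

The additional condition can fail. Take $G=Spin_7$, $M=Spin_6\cong SL_4$, $\cO$ the minimal orbit, and $w=1$. The two desingularizations come from the cotangent bundles of $\PP^3$ and of its dual, and the center of $G$ exchanges them. So neither descends to $SO_7$.

\section{Appendix}

We keep $M$, $N$, $L$ and $N_0$ as above. Now $R$ is either a point or the product of $G$ with an affine space, and $S$ is \emph{any} nonempty open subset of $N\times R$. The notations $Y_P^S$ and $\Ex^S(P,\hh)$ keep their meaning.

\subsection{A deformation of $Y_P$}
Let $\fz$ be the center of $\fl$. The elements of $\fz$ with centralizer $L$ form the complement $\fz^\circ$ of finitely many hyperplanes. Put
\[
\cY_P=\bigl(M\times_P(\fz\times N_0\times\fn_P)\bigr)\times R.
\]
The fiber of $\cY_P$ over $0\in\fz$ is $Y_P\times R$. The natural map $\cY_P\to\fm\times\fz\times R$ is projective, and it becomes finite if the factor $M/P$ is added to the target.

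For $z\in\fz^\circ$ and nilpotent $y\in\fl$, the unipotent radical of $P$ acts simply transitively on $z+y+\fn_P$. So over $\fz^\circ$, every $\cY_P$ restricts to
\[
\cY^\circ=\bigl(M\times_L(\fz^\circ\times N_0)\bigr)\times R.
\]
By Jordan decomposition, $\cY^\circ$ is the normalization of its image. Let $\cN$ be the normalization of the common image of the $\cY_P$. We obtain projective birational maps $\rho_P:\cY_P\to\cN$, and birational maps $\theta_{PP'}:\cY_P\dashrightarrow\cY_{P'}$ over the affine variety $\cN$.

\begin{lemma}\label{le-family}
1) Each $\theta_{PP'}$ is an isomorphism in codimension one and preserves every $\cL_\chi$. It is a local isomorphism at the generic point of $Y_P\times R$.

2) Each $Y_P$ is a terminalization of $N$, and $Y_P^S$ is one of $S$. Every Weil divisor on $Y_P^S$ has a positive multiple in the class of some $\cL_\chi$.

3) Over $0\in\fz$, the fibers of $\rho_P$ are the fibers of $Y_P\times R\to N\times R$.
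\end{lemma}

\begin{proof}
The restriction of $\rho_P$ to $Y_P\times R$ is generically finite. By Zariski's main theorem, $\rho_P$ is therefore a local isomorphism at its generic point. The complement of $\cY^\circ$ consists of the preimages of hyperplanes of $\fz$. These are principal prime divisors containing $Y_P\times R$, so none of them is contracted. On $\cY^\circ$, the bundle $\cL_\chi$ is pulled back from $M/L$ and does not depend on $P$. This proves 1).

It follows that the $Y_P$ are birational to one another over $\ol\cO$, so all are birational to $N$. They are crepant by Theorem \ref{th-datum}, and terminal because they are locally products of $N_0$ with a smooth variety. Remove from $Y_P\times R$ the preimages of the Schubert divisors of $M/P$ and of the complement of the big cell of $G$. Rationally, the classes of the former are among the $\cL_\chi$, and the latter divisors are principal. What remains is the product of $N_0$ with an open subset of an affine space, and its class group is finite. This proves 2).

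Finally, $\rho_P$ has connected fibers. On $Y_P\times R$ it factors through a finite map $N\times R\to\cN$, which must therefore be injective. This gives 3).
\end{proof}

\subsection{Crossing a wall}\label{sub-wall}

\begin{lemma}\label{le-wall}
Let $\cC_P$ and $\cC_{P'}$ be adjacent along $\hh$. Then $\theta_{PP'}$ is a local isomorphism at each point of $Y_P^S\setminus\Ex^S(P,\hh)$, and it maps this set onto $Y_{P'}^S\setminus\Ex^S(P',\hh)$. If $\Ex^S(P,\hh)$ is empty, or contains no divisor, then the same is true of $\Ex^S(P',\hh)$. In the first case $Y_P^S=Y_{P'}^S$.
\end{lemma}

\begin{proof}
Both $P$ and $P'$ lie in $Q=L_\hh P$. The maps from $\cY_P$ and $\cY_{P'}$ to $\cN\times M/Q$ agree on $\cY^\circ$. Let $\cY_Q$ be the normalization of their common image, and let $\mathcal U\subset\cY_Q$ be the largest open set over which $\cY_P\to\cY_Q$ is an isomorphism. The preimage of $\mathcal U$ is the complement of the contracted curves.

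Take a character $\chi\in\cC_{P'}$. On the preimage of $\mathcal U$ in $\cY_{P'}$, the bundle $\cL_\chi$ is pulled back from $\mathcal U$, since this holds in codimension one by Lemma \ref{le-family}. It is also ample. So $\cY_{P'}\to\cY_Q$ is finite over $\mathcal U$, and hence an isomorphism there. By symmetry, $P$ and $P'$ define the same $\mathcal U$. The assertions follow, the one about divisors with the help of (T1).
\end{proof}

Call $P$ and $P'$ \emph{linked} if one can pass from one to the other by crossing walls for which $\Ex^S$ contains no divisor. For linked $P$ and $P'$, the map $\theta_{PP'}$ is a local isomorphism at the generic point of every prime divisor of $Y_P^S$. Consequently, strict transform from $Y_P^S$ to $Y_{P'}^S$ preserves the class of $\cL_\chi$. It also preserves the divisor cut out by any section of $\cL_\chi$ on $\cY_P$ that does not vanish identically on $Y_P^S$.

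\subsection{Terminalizations of $S$}

\begin{proposition}\label{pr-charts}
Fix $P_0$, and let $X$ be a terminalization of $S$. Every affine open subset of $X$ is an open subset of $Y_P^S$ for some $P$ linked to $P_0$. If $X$ is projective over $S$, then $X=Y_P^S$ for such a $P$.
\end{proposition}

\begin{proof}
Let $D$ be a divisor on $X$ that moves in a linear system without fixed components. By (T1) we may regard it as such a divisor on each $Y_P^S$. On $Y_{P_0}^S$, a multiple of $D$ has class $\cL_\chi$ for some $\chi$.

Suppose that a wall $\hh$ of $\cC_{P_0}$ strictly separates this chamber from $\chi$. Each curve in $\Ex^S(P_0,\hh)$ maps onto a curve in a fiber of $M/P_0\to M/Q$, so $\cL_\chi$ is negative on it. These curves lie in the base locus of $D$, and therefore do not cover a divisor. Crossing $\hh$ leads to a linked parabolic subgroup and lowers the number of separating hyperplanes. After finitely many steps we reach $P$, linked to $P_0$, with $\chi\in\ol{\cC_P}$. Then a multiple of $D$ is base point free on $Y_P^S$.

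If $X$ is projective over $S$, take $D$ very ample, which is possible since $S$ is quasi-affine. The sections of a multiple of $D$ are the same on $X$ and on $Y_P^S$. They define a morphism $Y_P^S\to X$ over $S$, which is an isomorphism by (T2).

In general, let $X_0\subset X$ be affine and open, with coordinate ring generated by $f_1,\dots,f_l$. Let $D$ be the least effective divisor with $D+\operatorname{div}f_i\ge0$ for all $i$. It moves without fixed components. The $f_i$ define a retraction of $X\setminus\operatorname{Supp}D$ onto $X_0$, so these two open sets are equal. Choose $P$ as above, and put $Y_0=Y_P^S\setminus\operatorname{Supp}D$. By (T1), $Y_0$ and $X_0$ have the same regular functions. So there is a birational morphism $h:Y_0\to X_0$ contracting no divisor.

A multiple of $D$ defines a proper map $Y_P^S\to S\times\PP^t$, under which $Y_0$ is the preimage of $S\times\mathbb A^t$. The proper map $Y_0\to S\times\mathbb A^t$ factors through $h$, so $h$ is proper. By (T2) it is an isomorphism.
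\end{proof}

\begin{proposition}\label{pr-smooth}
If $S$ has a smooth terminalization $X$, projective or not, then $Y_P^S$ is smooth for every $P$.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many affine open sets $X_i\subset Y_{P_i}^S$, with the $P_i$ linked to one another. Write $\cY_i=\cY_{P_i}$.

\emph{Step 1. The map $\cY_i\dashrightarrow\cY_j$ is regular at every $x\in X_i\cap X_j$ and sends $x$ to $x$.} Choose sections of some $\cL_\chi$ that embed $\cY_j$ in $\cN\times\PP^t$. By Lemma \ref{le-family} they are also sections on $\cY_i$. One of them is nonzero at $x\in\cY_j$. Since $P_i$ and $P_j$ are linked, the two divisors that it cuts out on $X_i\cap X_j$ agree. So it is nonzero at $x\in\cY_i$, and the map is regular there. On $X_i\cap X_j$ the map is generically the identity, so it fixes $x$.

\emph{Step 2.} Let $\cW$ be the closure of the diagonal copy of $\cY^\circ$ in the fiber product of the $\cY_i$ over $\cN$, with projections $p_i$. It is projective and birational over the normal variety $\cN$. So its fiber $\cW_v$ over a point $v\in S$ is connected. Put $W_i=\cW_v\cap p_i^{-1}(X_i)$. We claim that the $W_i$ cover $\cW_v$.

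Their union is open and nonempty, so it suffices to show that it is closed. Let $\gamma$ be a germ of a smooth curve mapping to $\cW_v$, with generic point in $W_i$. As $X$ is proper over $S$, the curve $p_i\gamma$ has a limit $x$ in $X$, say $x\in X_j$. By Step 1, $p_j\gamma$ and $p_i\gamma$ agree at the generic point. Hence $p_j\gamma(0)=x$, and $\gamma(0)\in W_j$. This proves the claim.

\emph{Step 3.} Suppose that $Y_P^S$ has a singular point over $v$. For every $P'$, the singular locus of $\cY_{P'}$ is the closure of $\Sing\cY^\circ$, and it meets $Y_{P'}^S$ in $\Sing Y_{P'}^S$. Thus $v$ lies in the closure of the image of $\Sing\cY^\circ$ in $\cN$. By properness, the closure of $\Sing\cY^\circ$ in $\cW$ contains a point $y\in\cW_v$. Then $p_i(y)$ is a singular point of $Y_{P_i}^S$ for every $i$. But by Step 2, some $p_i(y)$ lies in the smooth open set $X_i$. This is a contradiction.
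\end{proof}

\end{document}
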